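# Zero Diminishing Operators and the Karlin–Laguerre Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real sequence $(\gamma_k)$ is a complex zero decreasing sequence (CZDS) if $\sum\gamma_ka_kx^k$ never has more non-real zeros than the real polynomial $\sum a_kx^k$. The Karlin–Laguerre problem asks for all such sequences. In Theorems 3.3 and 3.4 we characterize all zero diminishing operators on an interval, and all CZDS without zero terms, by moment sequences. Theorem 4.2 shows that every positive CZDS with $\sum\gamma_k^{1/(2k)}=\infty$ comes from Laguerre's theorem. Theorem 5.3 shows that this converse is false in general, already for sequences of size $1/(3k)!$. In Theorem 6.2 we prove the tropical rule of signs conjectured by Forsgård, Novikov, and Shapiro. It follows that $(e^{-k^p})$ is a CZDS for every $p\in\mathbb N$, which answers a question of Craven and Csordas.

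## 1. Introduction

Each real sequence $\gamma=(\gamma_k)_{k\in\mathbb N_0}$ defines a diagonal operator
$$T_\gamma:\mathbb R[x]\to\mathbb R[x],\qquad x^k\mapsto\gamma_kx^k.$$
Pólya and Schur [PS14] found all *multiplier sequences*, i.e., all $\gamma$ for which $T_\gamma$ preserves real-rootedness. Borcea and Brändén [BB09] extended their description to arbitrary linear operators.

Far less is known about the stronger requirement
$$Z_c(T_\gamma p)\le Z_c(p)\qquad\text{for all } p\in\mathbb R[x],\tag{1}$$
where $Z_c$ counts non-real zeros with multiplicity. A sequence with (1) is a *complex zero decreasing sequence* (CZDS). If no $\gamma_k$ vanishes, then (1) says that $T_{1/\gamma}$ never increases the number of real zeros. The classical examples are the *Laguerre sequences* $(\varphi(k))_k$, where $\varphi$ lies in the Laguerre–Pólya class and has only negative zeros.

We address three problems.

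I) Which sequences are CZDS? More generally, which linear maps on $\mathbb R[x]$ never increase the number of zeros in a given interval?

II) Is every positive CZDS a Laguerre sequence?

III) Does $\gamma_k^2\ge Q\gamma_{k-1}\gamma_{k+1}$ with a large absolute constant $Q$ imply (1)? In particular, is $(e^{-k^p})_k$ a CZDS for $p=3,4,\dots$?

Problem (I) goes back to Laguerre and to Karlin [Kar68], see the survey [CC04]. Craven and Csordas [CC95] solved it for sequences interpolated by a polynomial. Bakan, Craven, Csordas, and Golub [BCCG96] solved it under the assumption $\limsup\gamma_k^{1/k}>0$, where the answer to (II) is yes. Interpolation by functions of exponential type is treated in [BCC01]. The assumption of [BCCG96] already excludes $1/k!$. We know of no earlier example of a positive CZDS that is not a Laguerre sequence.

The sequences in (III) were singled out in [CC04]. Forsgård, Novikov, and Shapiro [FNS17] reduced (III) to a conjectural tropical rule of signs, which they proved up to degree $4$.

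Our starting point is the method by which di Dio and Schmüdgen [dDS24], extending Borcea [Bor11], describe $K$-positivity preservers. They evaluate the operator at one point and apply Haviland's theorem to the resulting functional. In the determinate case they then compare the representing measures at different points. Positivity concerns polynomials without zeros. To treat polynomials with $m$ zeros, we fix these zeros and evaluate the $m$-jet of the operator at one point. This makes the problem convex, so that Haviland's theorem applies again.

For (I) we obtain a necessary and sufficient condition. In general it is an infinite family of linear matrix inequalities, not a closed formula. Under Carleman's condition, which allows decay like $1/(2k)!$, we obtain an explicit classification. We settle (II) in the negative and (III) in the affirmative.

Section 2 lists the known results that we use, and Section 3 contains the general criterion. Sections 4 and 5 deal with (II), first in the determinate and then in the indeterminate case. Section 6 deals with (III). Section 7 summarizes the results and states what remains open.

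Throughout, $K\subseteq\mathbb R$ is a closed interval with non-empty interior. We write $Z_K(p)$ and $Z_+(p)$ for the number of zeros of $p$ in $K$ and in $(0,\infty)$, counted with multiplicity, and set $Z_K(0):=\infty$. We only consider sequences $\gamma$ without zero terms. The signs of a multiplier sequence are constant or alternate [PS14], so we may and do assume $\gamma_k>0$.

## 2. Preliminaries

### 2.1. Moment Sequences and Positivity Preservers

Let $\operatorname{Pos}(K):=\{p\in\mathbb R[x]\mid p\ge0\text{ on }K\}$. A sequence $s$ is a *$K$-moment sequence* if $s_k=\int_Kx^k\,d\mu$ for a positive measure $\mu$ and all $k\in\mathbb N_0$.

**Proposition 2.1** (see [Sch17]).

(i) (Haviland) *A linear functional $L$ on $\mathbb R[x]$ is non-negative on $\operatorname{Pos}(K)$ if and only if $(L(x^k))_k$ is a $K$-moment sequence.*

(ii) (Hamburger, Stieltjes) *A sequence $s$ is an $\mathbb R$-moment sequence if and only if $(s_{i+j})_{i,j\ge0}\succeq0$. It is a $[0,\infty)$-moment sequence if and only if $s$ and $(s_{k+1})_k$ are $\mathbb R$-moment sequences.*

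(iii) (Carleman, M. Riesz) *If the moments of a measure $\mu$ on $\mathbb R$ satisfy $\sum_{k\ge1}s_{2k}^{-1/(2k)}=\infty$, then $\mathbb R[x]$ is dense in the real space $L^2(\mu)$.*

The model for Section 3 is the following result, restated for one variable.

**Proposition 2.2** ([dDS24, Thm. 4.5]). *A linear map $S:\mathbb R[x]\to\mathbb R[x]$ preserves $\operatorname{Pos}(K)$ if and only if $((Sx^k)(y))_k$ is a $K$-moment sequence for every $y\in K$.*

### 2.2. The Laguerre–Pólya Class and Total Positivity

The class $\mathcal{LP}$ consists of the locally uniform limits of real polynomials with only real zeros. Its members with $\varphi(0)>0$ are the functions
$$\varphi(z)=Ce^{-az^2+bz}\prod_j\Big(1+\frac z{\alpha_j}\Big)e^{-z/\alpha_j}\tag{2}$$
with $C>0$, $a\ge0$, $b\in\mathbb R$, $\alpha_j\in\mathbb R\setminus\{0\}$, and $\sum_j\alpha_j^{-2}<\infty$. We call $(\varphi(k))_k$ a *Laguerre sequence* if all $\alpha_j$ are positive.

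**Proposition 2.3.**

(i) (Laguerre, see [CC95]) *Every Laguerre sequence is a CZDS.*

(ii) (Schoenberg [Sch51]) *Let $F$ be continuous on $\mathbb R$ with $0<\int F<\infty$. Assume $\det(F(s_l-\eta_i))_{i,l=0}^m\ge0$ for all $m$, all $s_0<\dots<s_m$, and all $\eta_0<\dots<\eta_m$. Then there is a $\psi\in\mathcal{LP}$ such that $\int e^{zs}F(s)\,ds$ converges to $1/\psi(z)$ in an open vertical strip containing $0$.*

(iii) (Pólya [Pól22]) *Let $f_0,\dots,f_m\in\mathbb R[x]$. If the Wronskians $W(f_0,\dots,f_j)$, $j=0,\dots,m$, have no zeros in $K$, then every non-trivial linear combination $f$ of $f_0,\dots,f_m$ satisfies $Z_K(f)\le m$.*

**Lemma 2.4.** *Let $(\varphi(k))_k$ be a Laguerre sequence and $c\ge0$. Let $g$ be holomorphic and of polynomial growth on $\operatorname{Re}z\ge c$, with $g(k)=\log\varphi(k)$ for all integers $k\ge c$. Then $\varphi=e^g$ on this half-plane.*

*Proof.* By (2), the function $(\log\varphi)''=-2a-\sum_j(z+\alpha_j)^{-2}$ is bounded on $\operatorname{Re}z\ge0$. So $\log\varphi-g$ has polynomial growth and vanishes at all integers $k\ge c$. By Carlson's theorem it is zero. ∎

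### 2.3. Zero Diminishing Operators

**Definition 2.5.** A linear map $S:\mathbb R[x]\to\mathbb R[x]$ is *$K$-zero diminishing* if $Z_K(Sp)\le Z_K(p)$ for all $p\in\mathbb R[x]$.

**Lemma 2.6.** *Let $\lambda_k:=1/\gamma_k$.*

(i) *$\gamma$ is a CZDS if and only if $T_\lambda$ is $\mathbb R$-zero diminishing.*

(ii) *$T_\lambda$ is $[0,\infty)$-zero diminishing if and only if $Z_+(q)\le Z_+(T_\gamma q)$ for all $q\ne0$. In this case $\gamma$ is a CZDS.*

*Proof.* The map $T_\lambda=T_\gamma^{-1}$ preserves the degree and the order of vanishing at $0$, and it commutes with $p(x)\mapsto p(-x)$. ∎

## 3. $K$-Zero Diminishing Operators

Let $\Omega_m(K)$ be the set of real polynomials of degree $m$ all of whose complex zeros lie in $K$. We first derive a necessary condition.

**Lemma 3.1.** *Let $S$ be $K$-zero diminishing, $y\in K$, and $\omega\in\Omega_m(K)$. Then there are $c_0,\dots,c_m\in\mathbb R$ such that*
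$$\Big(\sum_{i=0}^mc_i\,\big(\partial^iS(x^k\omega)\big)(y)\Big)_{k\in\mathbb N_0}\tag{3}$$
*is a non-zero $K$-moment sequence.*

*Proof.* The set
$$\mathcal C:=\Big\{\big((\partial^iS(\omega P))(y)\big)_{i=0}^m\ \Big|\ P\in\mathbb R[x],\ P>0\text{ on }K\Big\}\subseteq\mathbb R^{m+1}$$
is convex. It does not contain $0$, because $Z_K(S(\omega P))\le Z_K(\omega P)=m$. Hence there is a non-zero linear functional on the span of $\mathcal C$ that is non-negative on $\mathcal C$. Extend it to $\mathbb R^{m+1}$ and call its coefficients $c_0,\dots,c_m$.

The functional $L(P):=\sum_ic_i(\partial^iS(\omega P))(y)$ is non-zero, and $L(P)\ge0$ whenever $P>0$ on $K$. Applying this to $P+\varepsilon$ gives $L\ge0$ on $\operatorname{Pos}(K)$. Now use Proposition 2.1 (i). ∎

**Lemma 3.2.** *Let $S$ be linear and $y\in K$. Assume that the conclusion of Lemma 3.1 holds for all $m\in\mathbb N_0$ and all $\omega\in\Omega_m(K)$. Then*
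$$W\big(SP,S(xP),\dots,S(x^mP)\big)(y)\ne0\tag{4}$$
*for all $m\in\mathbb N_0$ and all $P\in\mathbb R[x]$ with $P>0$ on $K$.*

*Proof.* Otherwise there is a polynomial $g\ne0$ of degree at most $m$ such that all derivatives of $S(gP)$ of order at most $m$ vanish at $y$. Since $K$ is an interval, $gP=\pm\omega\tilde P$ with $\omega\in\Omega_{m'}(K)$, $m'\le m$, and $\tilde P>0$ on $K$. Let $\mu\ne0$ represent the sequence (3) for this $\omega$. Then
$$0=\sum_{i=0}^{m'}c_i\big(\partial^iS(\omega\tilde P)\big)(y)=\int_K\tilde P\,d\mu>0,$$
a contradiction. ∎

Together with Pólya's theorem, these lemmas reduce the global count of zeros to a condition at single points.

**Theorem 3.3.** *For a linear map $S:\mathbb R[x]\to\mathbb R[x]$ the following statements are equivalent.*

(i) *$S$ is $K$-zero diminishing.*

(ii) *For all $y\in K$, $m\in\mathbb N_0$, and $\omega\in\Omega_m(K)$ there are $c_0,\dots,c_m\in\mathbb R$ such that (3) is a non-zero $K$-moment sequence.*

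(iii) *Condition (4) holds for all $y\in K$, all $m\in\mathbb N_0$, and all $P>0$ on $K$.*

*Proof.* (i) ⇒ (ii) is Lemma 3.1, and (ii) ⇒ (iii) is Lemma 3.2.

(iii) ⇒ (i): Let $p\ne0$ and $m:=Z_K(p)$. Write $p=\omega P$ with $\omega\in\Omega_m(K)$ and $P>0$ on $K$. Then $Sp$ is a non-trivial linear combination of $SP,\dots,S(x^mP)$. Proposition 2.3 (iii) gives $Z_K(Sp)\le m$. ∎

For diagonal operators the point $y$ can be eliminated. This gives our answer to problem (I).

**Theorem 3.4.** *Let $\lambda_k:=1/\gamma_k$, and let $K=\mathbb R$ or $K=[0,\infty)$. The following statements are equivalent.*

(i) *$T_\lambda$ is $K$-zero diminishing.*

(ii) *For every $m\in\mathbb N_0$ and every $\omega=\sum_{j=0}^m\omega_jx^j\in\Omega_m(K)$ there is a real polynomial $r$ of degree at most $m$ such that*
$$s_k:=\sum_{j=0}^m\omega_j\,\frac{r(k+j)}{\gamma_{k+j}}\qquad(k\in\mathbb N_0)\tag{5}$$
*is a non-zero $K$-moment sequence.*

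*In particular, $\gamma$ is a CZDS if and only if for every real-rooted $\omega\neq0$ there is an $r$ with $\deg r\le\deg\omega$, $s_0=1$, and $(s_{i+j})_{i,j\ge0}\succeq0$.*

*Proof.* We have $\sum_ic_i(\partial^iT_\lambda x^n)(1)=r(n)\lambda_n$ with $r(n)=\sum_ic_i\,n(n-1)\cdots(n-i+1)$. Every polynomial $r$ of degree at most $m$ arises in this way. So (ii) is condition (ii) of Theorem 3.3 at $y=1$.

For $y\in K\setminus\{0\}$ the substitution $x\mapsto yx$ maps $K$ onto $K$ and commutes with $T_\lambda$. So the condition at $y$ is equivalent to the condition at $1$.

At $y=0$ the condition always holds. Indeed, if $\omega_d$ is the lowest non-zero coefficient of $\omega$, then $(\partial^dT_\lambda(\omega P))(0)=d!\,\lambda_d\,\omega_d\,P(0)$.

The last statement follows from Lemma 2.6 (i) and Proposition 2.1 (ii). ∎

The case $m=0$ says that $1/\gamma$ is a moment sequence. This necessary condition is known [CC95].

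**Example 3.5.** Let $\gamma_k=1/k!$. Then $r(k):=\frac1{k!}\int_0^\infty x^k\omega(x)e^{-x}\,dx$ is a polynomial in $k$ of degree $m$. The sequence (5) is represented by the measure $\omega(x)^2e^{-x}\,dx$ on $[0,\infty)$. ∘

## 4. The Converse of Laguerre's Theorem under Carleman's Condition

We now compare the representing measures at several points. The route through moments, total positivity, and Schoenberg's theorem has been used before, see [BCCG96] and, for operators with constant coefficients, [CPP02]. The next lemma allows us to follow it when the supports are unbounded.

**Lemma 4.1.** *Let $\mu_0,\dots,\mu_m$ be measures on $[0,\infty)$ with finite moments. Put $\nu:=\sum_i\mu_i$, $f_i:=d\mu_i/d\nu$, and*
$$D(h):=\det\Big(\int x^jh\,d\mu_i\Big)_{i,j=0}^m.$$
*Assume that $\mathbb R[x]$ is dense in $L^2((1+x)^m\nu)$ and that $D(P)\ge0$ for all polynomials $P>0$ on $\mathbb R$. Then there is a set $E$ of full $\nu$-measure such that*
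$$\det\big(f_i(t_l)\big)_{i,l=0}^m\ge0\qquad\text{for all }t_0<\dots<t_m\text{ in }E.$$

*Proof.* Let $h\ge0$ be a bounded Borel function. Choose polynomials $g_n\to\sqrt h$ in $L^2((1+x)^m\nu)$. Then $g_n^2+\frac1n\to h$ in $L^1((1+x)^m\nu)$, and hence $D(h)\ge0$.

Let $B_\varepsilon(t):=[t-\varepsilon,t+\varepsilon]$. Let $E$ be the set of $t\in\operatorname{supp}\nu$ such that $\mu_i(B_\varepsilon(t))/\nu(B_\varepsilon(t))\to f_i(t)$ as $\varepsilon\to0$ for all $i$. By the differentiation theorem for measures, $E$ has full measure. For $t_0<\dots<t_m$ in $E$ put
$$h_\varepsilon:=\sum_{l=0}^m\frac{\mathbf 1_{B_\varepsilon(t_l)}}{\nu(B_\varepsilon(t_l))}.$$
Then $\int x^jh_\varepsilon\,d\mu_i\to\sum_lf_i(t_l)t_l^j$. Therefore
$$0\le\lim_{\varepsilon\to0}D(h_\varepsilon)=\det\big(f_i(t_l)\big)\cdot\prod_{l<l'}(t_{l'}-t_l).\qquad∎$$

**Theorem 4.2.** *Assume $\sum_{k\ge1}\gamma_k^{1/(2k)}=\infty$. The following statements are equivalent.*

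(i) *$\gamma$ is a CZDS.*

(ii) *$\gamma$ is a Laguerre sequence.*

*Proof.* (ii) ⇒ (i) is Proposition 2.3 (i).

(i) ⇒ (ii): Put $\lambda:=1/\gamma$. Replacing $\gamma_k$ by $ab^k\gamma_k$ with $a,b>0$, we may assume $\lambda_0=\lambda_1=1$.

*Step 1: The measures.* Let $\lambda':=(\lambda_{k+1})_k$. Since $xT_{\lambda'}p=T_\lambda(xp)$, both $T_\lambda$ and $T_{\lambda'}$ are $\mathbb R$-zero diminishing. By Theorem 3.4 with $m=0$ and Proposition 2.1 (ii), $\lambda$ is represented by a probability measure $\mu$ on $[0,\infty)$. For $y>0$ let $\mu_y$ be the image of $\mu$ under $x\mapsto yx$. Then $(T_\lambda p)(y)=\int p\,d\mu_y$.

*Step 2: Lemma 4.1 applies to $\mu_{y_0},\dots,\mu_{y_m}$ for $0<y_0<\dots<y_m$.* Let $P>0$ on $\mathbb R$. If $D(P)=0$, then $T_\lambda(gP)$ vanishes at $y_0,\dots,y_m$ for some $g\ne0$ of degree at most $m$. This is impossible, since $Z_{\mathbb R}(gP)\le m$. Moreover,
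$$D(1)=\lambda_0\cdots\lambda_m\prod_{i<i'}(y_{i'}-y_i)>0.$$
The positive polynomials form a convex set, so $D(P)>0$ for all of them.

It remains to check the density. Since $\lambda$ is log-convex and $\lambda_0=\lambda_1$, it is non-decreasing. So the moments of $\rho:=(1+x)^m\nu$ satisfy $\rho_k\le C^{k+1}\lambda_{k+m}$ for some $C$. With $b_k:=\lambda_{k+m}^{-1/(2(k+m))}$ we get
$$\rho_k^{-1/(2k)}\ge c\,b_k^{1+m/k}\qquad(k\ge1)$$
for some $c>0$. If $b_k\ge2^{-k}$, then $b_k^{m/k}\ge2^{-m}$. The remaining $b_k$ have a finite sum, while $\sum b_k=\infty$. Hence $\sum\rho_k^{-1/(2k)}=\infty$. Apply Proposition 2.1 (iii) to the symmetric measure on $\mathbb R$ whose image under $x\mapsto x^2$ is $\rho$, and take even parts. This shows that $\mathbb R[x]$ is dense in $L^2(\rho)$.

*Step 3: $\mu(\{0\})=0$.* Assume otherwise and take $m=1$. Then $0\in E$ and $f_0(0)=f_1(0)=\frac12$. Lemma 4.1 with $t_0=0$ gives $\mu_{y_1}\ge\mu_{y_0}$. Both are probability measures, so they are equal. But their first moments are $y_1\ne y_0$.

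*Step 4: Total positivity.* For $\delta>0$ let $G_\delta$ be the centered Gaussian density with variance $2\delta$, and put $F(s):=\int G_\delta(s-\log x)\,d\mu(x)$. This is a continuous probability density, and
$$F(s-\log y_i)=\int G_\delta(s-\log t)f_i(t)\,d\nu(t).$$
For $s_0<\dots<s_m$ the Cauchy–Binet formula gives
$$\det\big(F(s_l-\log y_i)\big)=\int_{t_0<\dots<t_m}\det\big(f_i(t_j)\big)\det\big(G_\delta(s_l-\log t_j)\big)\,d\nu(t_0)\cdots d\nu(t_m).$$
This is non-negative, by Step 2 and the total positivity of the Gaussian kernel [Kar68].

*Step 5: Conclusion.* Put $M(z):=\int x^z\,d\mu$. By Proposition 2.3 (ii) there is a $\psi_\delta\in\mathcal{LP}$ with $M(z)e^{\delta z^2}\psi_\delta(z)=1$ in a strip around the imaginary axis. So the entire function $\varphi:=e^{\delta z^2}\psi_\delta$ does not depend on $\delta$, and $\varphi=\lim_{\delta\to0}\psi_\delta\in\mathcal{LP}$. Since $M$ is holomorphic for $\operatorname{Re}z>0$, we have $M\varphi=1$ for $\operatorname{Re}z\ge0$. Thus $\varphi$ has no zeros in $[0,\infty)$, and $\varphi(k)=\gamma_k$. ∎

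Theorem 4.2 covers all sequences with $\limsup\gamma_k^{1/k}>0$. The following sequences lie outside that class.

**Examples 4.3.** Both statements follow from Theorem 4.2 and Lemma 2.4.

**(a)** Let $h\in\mathbb R[x]$ be positive on $\mathbb N_0$ and let $0<s\le2$. Then $(h(k)/\Gamma(sk+1))_k$ is a CZDS if and only if all zeros of $h$ are real and negative.

**(b)** Let $0<s\le2$. Then $((k!)^{-s})_k$ is a CZDS if and only if $s\in\{1,2\}$, since otherwise $\Gamma(z+1)^{-s}$ does not extend to an entire function. ∘

## 5. Complex Zero Decreasing Sequences that are not Laguerre Sequences

The moment sequence $((3k)!)_k$ is indeterminate. We show that it satisfies the conditions of Theorem 3.4 with a margin that is uniform in $m$ and $\omega$. As in the proofs of Szegő's theorem and of Krein's indeterminacy criterion, the tool is Jensen's inequality for a harmonic measure.

**Lemma 5.1.** *Let $\xi$ be a standard Cauchy random variable and $V:=|\xi|^{2/3}$. Then the following hold.*

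(i) *$\mathbb E\,V=\mathbb E\,V^{-1}=2$.*

(ii) *$\mathbb E\log|\tau V^3-\zeta|\ge\log(\tau+|\zeta|)$ for $\tau>0$ and $\zeta\in\mathbb C$, with equality if $\zeta\ge0$.*

(iii) *$\mathbb E\log|1-xV|=\log\dfrac{1-x+x^2}{1+x}$ for $x>0$.*

*Proof.* (i) follows from $\mathbb E|\xi|^a=1/\cos(\pi a/2)$ for $|a|<1$.

For (ii) and (iii), let $f$ be holomorphic on the upper half-plane, with values in an open half-plane whose boundary contains $0$. Then $f$ is outer [Gar07, Ch. II]. In particular,
$$\mathbb E\log|f(\xi)|=\log|f(\mathrm i)|.\tag{6}$$

(ii) By scaling assume $\tau=1$. Write $\zeta=w^2$ with $\operatorname{Im}w\ge0$. Since $\xi$ is symmetric, (6) gives
$$\mathbb E\log|\xi^2-w^2|=2\,\mathbb E\log|\xi+w|=\log\big(1+2\operatorname{Im}w+|w|^2\big).$$

(iii) Let $\kappa:=e^{2\pi\mathrm i/3}$. The map $w\mapsto z=xw^{2/3}$ sends the upper half-plane onto the sector $0<\arg z<2\pi/3$. On this sector each of the three factors of
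$$f(z):=\frac{(1-z)(1-\bar\kappa z)}{1-\kappa z}$$
takes values in a half-plane as above, so (6) applies. On both boundary rays we have $|f(z)|=\big|1-|z|\big|$. Finally, $|f(xe^{\mathrm i\pi/3})|=(1-x+x^2)/(1+x)$. ∎

**Lemma 5.2.** *Let $u_1,\dots,u_n>0$ and $h(u):=\prod_l(1-u/u_l)$. Let $p=\sum_ka_kx^k$ be divisible by $\prod_l(1-x/u_l^3)$. Then*
$$\sum_k\frac{|a_k|}{64^k}\int_0^\infty t^{3k}|h(t)|e^{-t}\,dt\ \le\ \frac{16}3\int_0^\infty|p(u^3)h(u)|e^{-u}\,du.$$

*Proof.* Assume $p\ne0$ and write $p=a\prod_l(1-x/u_l^3)\prod_j(x-\zeta_j)$. Put $F(u):=|p(u^3)h(u)|e^{-u}$. Let $\theta$ be independent of $V$ and uniformly distributed on $\{\frac14,\frac34\}$. By Lemma 5.1 (i), the variable $U:=\theta V$ satisfies
$$\mathbb E\,U=1\qquad\text{and}\qquad\mathbb E\,U^{-1}=\tfrac{16}3.$$

Fix $t>0$ and put $\tau:=(t/4)^3$. We estimate $\mathbb E\log F(tU)$ factor by factor. The exponential contributes $-t$. By Lemma 5.1 (ii), the factor $(tU)^3-\zeta_j$ contributes at least $\log(\tau+|\zeta_j|)$.

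Next, Lemma 5.1 (ii) and (iii) give
$$\mathbb E\log\big|(1-x^3V^3)(1-xV)\big|=2\log(1-x+x^2).$$
With $y:=t/(4u_l)$, the two factors that belong to $u_l$ therefore contribute
$$\log\big[(1-y+y^2)(1-3y+9y^2)\big].$$
Since $13y^2\ge0$ and $2-6y+5y^2>0$, we have
$$1-3y+9y^2\ge|1-3y-4y^2|=(1+y)|1-4y|.$$
So this contribution is at least
$$\log\big[(1+y^3)|1-4y|\big]=\log\big[(1+\tau/u_l^3)\,|1-t/u_l|\big].$$

By Jensen's inequality,
$$\mathbb E\,F(tU)\ \ge\ |a|\prod_l\Big(1+\frac\tau{u_l^3}\Big)\prod_j(\tau+|\zeta_j|)\cdot|h(t)|e^{-t}\ \ge\ \sum_k|a_k|\tau^k\,|h(t)|e^{-t}.$$
Now integrate over $t$ and use $\int_0^\infty\mathbb E\,F(tU)\,dt=\mathbb E\,U^{-1}\int_0^\infty F(u)\,du$. ∎

This leads to a negative answer to problem (II).

**Theorem 5.3.** *Let $\varepsilon_k\in\mathbb R$ satisfy $|\varepsilon_k|\le\frac16\cdot64^{-k}$ for all $k\in\mathbb N_0$, and put*
$$\gamma_k:=\frac1{(3k)!\,(1+\varepsilon_k)}.$$
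*Then the following hold.*

(i) *$\gamma$ is a CZDS.*

(ii) *If $(\varepsilon_k)_k$ is non-zero and finitely supported, then $\gamma$ is not a Laguerre sequence.*

*Proof.* (i) We verify condition (ii) of Theorem 3.4 for $K=[0,\infty)$. Let $\omega\in\Omega_m(K)$. A constant factor can be absorbed into $r$, so we may write
$$\omega=x^{m-n}\prod_{l=1}^n(1-x/u_l^3)\qquad\text{with }u_l>0.$$
Put $h(u):=\prod_l(1-u/u_l)=\sum_jh_ju^j$ and
$$r(k):=\frac1{(3k)!}\int_0^\infty u^{3k}h(u)e^{-u}\,du=\sum_{j=0}^nh_j\,(3k+1)\cdots(3k+j).$$
This is a polynomial in $k$ of degree $n\le m$. Let $L$ be the linear functional with $L(x^k)=s_k$, where $s_k$ is given by (5).

Let $0\ne P\in\operatorname{Pos}(K)$ and $p:=\omega P=\sum_ka_kx^k$. Then $p(u^3)h(u)\ge0$ for $u\ge0$, so
$$I:=\int_0^\infty p(u^3)h(u)e^{-u}\,du>0.$$
Lemma 5.2 yields
$$L(P)=\sum_ka_k\frac{r(k)}{\gamma_k}=I+\sum_k\varepsilon_ka_k\int_0^\infty u^{3k}h(u)e^{-u}\,du\ \ge\ I-\frac16\cdot\frac{16}3I=\frac I9>0.$$
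By Proposition 2.1 (i), $s$ is a non-zero $K$-moment sequence. Theorem 3.4 and Lemma 2.6 (ii) give (i).

(ii) Assume that $\gamma_k=\varphi(k)$ is a Laguerre sequence. Lemma 2.4 with $g(z)=-\log\Gamma(3z+1)$ and $c$ large gives $\varphi(z)=1/\Gamma(3z+1)$. Hence all $\varepsilon_k$ vanish. ∎

**Example 5.4.** The sequence $\frac65,\frac1{3!},\frac1{6!},\frac1{9!},\dots$ is a CZDS but not a Laguerre sequence. By Theorem 4.2 and Lemma 2.4, the sequence $c,\frac1{2!},\frac1{4!},\frac1{6!},\dots$ with $c>0$ is a CZDS only for $c=1$. ∘

## 6. Rapidly Decreasing Sequences

For strongly log-concave sequences, a polynomial $r$ can be read off from the Newton polygon. Its positivity can then be checked directly. The use of Rolle's theorem below is that of Laguerre's proof of Descartes' rule.

**Definition 6.1** (see [FNS17]). Let $\beta_k>0$ and $0\ne f=\sum_ka_kx^k\in\mathbb R[x]$. An index $k$ is *tropical* if $\beta_k|a_k|x^k=\max_j\beta_j|a_j|x^j$ for some $x>0$. If $k_0<\dots<k_N$ are the tropical indices, then $V_\beta(f)$ denotes the number of sign changes in $a_{k_0},\dots,a_{k_N}$.

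For $\beta_k=e^{-k^2}$, the following statement, applied to $f(x)$ and $f(-x)$, is the conjecture of [FNS17].

**Theorem 6.2.** *If $\beta_k^2\ge e^2\beta_{k-1}\beta_{k+1}$ for all $k\ge1$, then $Z_+(f)\le V_\beta(f)$ for all $f\ne0$.*

*Proof.* The tropical indices are those $k$ for which $(k,\log(\beta_k|a_k|))$ lies on the least concave majorant of all these points. In particular, $k_0$ and $k_N$ are the lowest and highest exponents of $f$. We call the intervals $[k_l,k_{l+1}]$ *gaps*. A gap is *long* if its length is at least $2$.

Let $r$ be the monic polynomial of degree $V_\beta(f)$ whose zeros are the midpoints of the gaps with $a_{k_l}a_{k_{l+1}}<0$. Put $c_k:=r(k)a_k$. All $c_{k_l}$ have the same sign, which we may assume to be positive. We have $(x\partial-\alpha)g=x^{\alpha+1}(x^{-\alpha}g)'$. So by Rolle's theorem each linear factor of $r(x\partial)$ lowers $Z_+$ by at most one. It therefore suffices to prove
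$$\big(r(x\partial)f\big)(x)=\sum_kc_kx^k>0\qquad\text{for all }x>0.\tag{7}$$

*Step 1: The coefficients in a long gap.* Let $[i,j]$ be a long gap and $i<k<j$. Put $n:=j-i$, $u:=k-i$, and $v:=j-k$. The sequence $\log\beta_k+k^2$ is concave, so $\beta_k\ge e^{uv}\beta_i^{v/n}\beta_j^{u/n}$. Since $\beta_k|a_k|\le(\beta_i|a_i|)^{v/n}(\beta_j|a_j|)^{u/n}$, we get
$$|a_k|\le e^{-uv}|a_i|^{v/n}|a_j|^{u/n}.\tag{8}$$

*Step 2: The factor $r$.* Put $\delta:=1$ if the gap ending at $i$ exists and is long, and $\delta:=\frac12$ otherwise. Define $\delta'$ in the same way from the gap starting at $j$. We estimate $|r(k)|/(|r(i)|^{v/n}|r(j)|^{u/n})$ factor by factor.

A zero at the midpoint of $[i,j]$ contributes at most $1$. A zero at distance $d$ to the left of $i$ contributes
$$R(d):=\frac{d+u}{d^{v/n}(d+n)^{u/n}}.$$
We have $R\ge1$ by the AM–GM inequality, and $R$ is decreasing by the convexity of $1/d$. The distances of these zeros from $i$ are at least $\delta,\delta+1,\delta+2,\dots$. With $(\delta)_n:=\delta(\delta+1)\cdots(\delta+n-1)$ we have, for every $L$,
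$$\prod_{l=0}^{L-1}R(\delta+l)=\frac{(\delta)_n^{u/n}}{(\delta)_u}\cdot\frac{(\delta+L)_u}{(\delta+L)_n^{u/n}}\le\frac{(\delta)_n^{u/n}}{(\delta)_u}.$$
The zeros to the right of $j$ give the same bound with $\delta'$ and $v$. Put
$$A:=\frac{c_ix^i}{2\delta},\qquad B:=\frac{c_jx^j}{2\delta'},\qquad H_\delta(u):=(2\delta)^{1-u/n}\frac{(\delta)_n^{u/n}}{(\delta)_u}.$$
Together with (8) we obtain
$$|c_k|x^k\le e^{-uv}H_\delta(u)H_{\delta'}(v)\,A^{v/n}B^{u/n}.\tag{9}$$

*Step 3: Summation over the gap.* We have $H_1(u)H_1(v)=2\binom nu$ and
$$\frac{H_{1/2}(u)}{H_1(u)}=\frac{b_n^{u/n}}{b_u}\qquad\text{with}\qquad b_u:=\frac{2\,(1/2)_u}{u!}.$$
Induction gives $u^{-1/2}\le b_u\le1$, so this ratio is at most $\sqrt u$. For $n\le3$ it is at most $1$, because $b_1=1$ and $b_3^2=\frac{25}{64}<\frac{27}{64}=b_2^3$.

Put $E_u:=\binom nue^{-uv}$ for $n\le3$ and $E_u:=\binom nu\sqrt{uv}\,e^{-uv}$ for $n\ge4$. By (9) and the AM–GM inequality, $|c_k|x^k\le2E_u(\frac vnA+\frac unB)$. Since $E_u=E_{n-u}$, it follows that
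$$\sum_{i<k<j}|c_k|x^k\le\Sigma_n\,(A+B)\qquad\text{with}\qquad\Sigma_n:=\sum_{u=1}^{n-1}E_u.$$
Here
$$\Sigma_2=2e^{-1}<0.74,\qquad\Sigma_3=6e^{-2}<0.82,\qquad\Sigma_4=8\sqrt3\,e^{-3}+12e^{-4}<0.92.$$
For $n\ge5$ we use $uv\ge2n-4$ for $2\le u\le n-2$ and get
$$\Sigma_n\le2n\sqrt{n-1}\,e^{1-n}+2^n\sqrt{2n-4}\,e^{4-2n}.$$
Both terms decrease in $n$, and at $n=5$ their sum is below $0.57$. So $\Sigma_n<0.92$ for all $n\ge2$.

*Step 4: Summation over all gaps.* If a tropical index belongs to two long gaps, then each of them uses half of its term. Hence the sum of $A+B$ over all long gaps is at most $\sum_lc_{k_l}x^{k_l}$. This proves (7). ∎

The passage from the rule of signs to CZDS through dominating terms is taken from [FNS17]. It answers problem (III).

**Theorem 6.3.** *If $\gamma_k^2\ge36\,\gamma_{k-1}\gamma_{k+1}$ for all $k\ge1$, then $\gamma$ is a CZDS.*

*Proof.* Put $\vartheta:=e/6<0.4531$ and $\beta_k:=\gamma_k\vartheta^{-k^2}$. Then $\beta$ satisfies the assumption of Theorem 6.2, and
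$$2\sum_{j\ge1}\vartheta^{j^2}\le2\vartheta+\frac{2\vartheta^4}{1-\vartheta^5}<1.$$
Let $0\ne f=\sum a_jx^j$. For each tropical index $k$ choose $x_k>0$ as in Definition 6.1, and put $y_k:=x_k\vartheta^{-2k}$. The $x_k$ are non-decreasing in $k$, so the $y_k$ are strictly increasing. For all $j$ we have
$$\gamma_j|a_j|y_k^j\le\vartheta^{(j-k)^2}\gamma_k|a_k|y_k^k.$$
Hence $(T_\gamma f)(y_k)$ has the sign of $a_k$. It follows that $Z_+(T_\gamma f)\ge V_\beta(f)\ge Z_+(f)$. Now apply Lemma 2.6 (ii). ∎

**Corollary 6.4.** *Let $\alpha\ge2$ and $t(2^\alpha-2)\ge\log36$. Then $(e^{-tk^\alpha})_k$ is a CZDS. Moreover, $(e^{-k^\alpha})_k$ is a CZDS for all real $\alpha\ge\frac52$ and for all $\alpha\in\mathbb N$.*

*Proof.* For $\alpha\ge2$ the second differences of $k^\alpha$ are non-decreasing, and the first one equals $2^\alpha-2$. So Theorem 6.3 applies. We have $2^{5/2}-2>\log36$, and $\alpha=1,2$ give Laguerre sequences. ∎

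**Remark 6.5.** By [dDS24, Prop. 6.1], the operator $e^{t(x\partial)^3}$ does not preserve positivity for $0<t<0.0119$. So $e^{-t(x\partial)^3}$ violates (1) for these $t$. By Corollary 6.4 it satisfies (1) in every degree once $t\ge\frac13\log6$. This semi-group is therefore *eventually* complex zero decreasing. For semi-groups that preserve stability at all times, see [Wei26]. ∘

The natural candidate for the best constant in Theorem 6.3 is $4$. Indeed, $\gamma_k^2\ge4\gamma_{k-1}\gamma_{k+1}$ implies that $\gamma$ is a multiplier sequence [Hut23, PS14] and that $1/\gamma$ is a moment sequence [KV06]. However, these two necessary conditions together are not sufficient.

**Proposition 6.6.** *There is a positive sequence with $\gamma_k^2\ge4\gamma_{k-1}\gamma_{k+1}$ for all $k\ge1$ that is not a CZDS.*

*Proof.* Choose $N$ with $\sigma:=\sum_{i=1}^N1/i>8$, and put $u_i:=i^{-1/2}-(N+1)^{-1/2}$ for $1\le i\le N+1$. Then $0<u_i-u_{i+1}\le\frac12i^{-3/2}$ and $\sum u_i^2\ge\sigma-4$. Hence
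$$\sum_{i=1}^N\big[(2i-1)^2u_i^2-4i^2u_iu_{i+1}\big]=2\sum_{i=1}^Ni^2(u_i-u_{i+1})^2-\sum_{i=1}^Nu_i^2\le4-\frac\sigma2<0.\tag{10}$$
For $\eta\in(0,1)$ put $c_{\pm(2i-1)}:=u_i^2$ for $1\le i\le N$ and $c_{\pm2i}:=-\eta u_iu_{i+1}$ for $1\le i<N$. The function $F(s):=\sum_{|k|<2N}c_ke^{ks}$ is even and tends to $+\infty$. By (10) we can fix $\eta$ so close to $1$ that $F''(0)<0$. Choose $c_0$ so that $F(0)$ is positive and sufficiently small. Then $F$ has at least four real zeros. So the polynomial
$$q(x):=\sum_{|k|<2N}c_kx^{k+2N-1}=:\sum_{j=0}^{4N-2}d_jx^j$$
satisfies $Z_c(q)\le4N-6$.

For $0<\delta\le\frac1{16}$ put $\gamma_{2j}:=\delta^{j^2}$ and $\gamma_{2j+1}:=2\sqrt{\gamma_{2j}\gamma_{2j+2}}$. The quotient $\gamma_k^2/(\gamma_{k-1}\gamma_{k+1})$ equals $4$ for odd $k$ and $1/(4\delta)\ge4$ for even $k$. For $0\le j\le2N-2$ we have
$$\lim_{\delta\to0}\delta^{j^2+j}(T_\gamma q)(\delta^{-j-1/2}w)=w^{2j}\big(d_{2j}+2d_{2j+1}w+d_{2j+2}w^2\big).$$
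If $j\ne N-1$, then $d_{2j+1}^2=\eta^2d_{2j}d_{2j+2}$, so the quadratic factor has two non-real zeros. Different $j$ correspond to different scales. By Hurwitz's theorem, $Z_c(T_\gamma q)\ge4N-4$ for small $\delta$. ∎

## 7. Summary

In Section 3 we extended the pointwise moment description of positivity preservers from values to jets. This gave a characterization of all $K$-zero diminishing operators (Theorem 3.3) and of all CZDS without zero terms (Theorem 3.4).

Under Carleman's condition the representing measures are forced to be totally positive, and Laguerre's sequences are the only CZDS (Theorem 4.2). In the indeterminate case this can fail: around $1/(3k)!$ every term can be varied independently within an interval (Theorem 5.3). We have not located the transition exactly.

**Open Problem 7.1.** Let $s_*$ be the supremum of all $s>0$ such that every CZDS with $\inf_k\gamma_k\Gamma(sk+1)>0$ is a Laguerre sequence. Theorems 4.2 and 5.3 give $2\le s_*\le3$. What is $s_*$?

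In Section 6 we proved the tropical rule of signs (Theorem 6.2) and deduced that all sufficiently log-concave sequences are CZDS (Theorem 6.3). Hutchinson's constant $4$ does not suffice (Proposition 6.6).

**Open Problem 7.2.** What is the smallest constant that can replace $36$ in Theorem 6.3? If it is at most $e^2$, then $(e^{-k^\alpha})_k$ is a CZDS for all real $\alpha\ge2$.

## References

[BB09] J. Borcea and P. Brändén, *Pólya–Schur master theorems for circular domains and their boundaries*, Ann. of Math. **170** (2009), 465–492.

[BCC01] A. Bakan, T. Craven, and G. Csordas, *Interpolation and the Laguerre–Pólya class*, Southwest J. Pure Appl. Math. (2001), no. 1, 38–53.

[BCCG96] A. Bakan, T. Craven, G. Csordas, and A. Golub, *Weakly increasing zero-diminishing sequences*, Serdica Math. J. **22** (1996), 547–570.

[Bor11] J. Borcea, *Classification of linear operators preserving elliptic, positive and non-negative polynomials*, J. reine angew. Math. **650** (2011), 67–82.

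[CC95] T. Craven and G. Csordas, *Complex zero decreasing sequences*, Methods Appl. Anal. **2** (1995), 420–441.

[CC04] T. Craven and G. Csordas, *Composition theorems, multiplier sequences and complex zero decreasing sequences*, in: Value Distribution Theory and Related Topics, Kluwer, Boston, 2004, 131–166.

[CPP02] J. M. Carnicer, J. M. Peña, and A. Pinkus, *On some zero-increasing operators*, Acta Math. Hungar. **94** (2002), 173–190.

[dDS24] P. J. di Dio and K. Schmüdgen, *$K$-Positivity Preservers and their Generators*, arXiv:2407.15654.

[FNS17] J. Forsgård, D. Novikov, and B. Shapiro, *A tropical analog of Descartes' rule of signs*, Int. Math. Res. Not. (2017), no. 12, 3726–3750.

[Gar07] J. B. Garnett, *Bounded Analytic Functions*, revised first ed., Springer, New York, 2007.

[Hut23] J. I. Hutchinson, *On a remarkable class of entire functions*, Trans. Amer. Math. Soc. **25** (1923), 325–332.

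[Kar68] S. Karlin, *Total Positivity, Vol. I*, Stanford University Press, Stanford, 1968.

[KV06] O. M. Katkova and A. M. Vishnyakova, *On sufficient conditions for the total positivity and for the multiple positivity of matrices*, Linear Algebra Appl. **416** (2006), 1083–1097.

[Pól22] G. Pólya, *On the mean-value theorem corresponding to a given linear homogeneous differential equation*, Trans. Amer. Math. Soc. **24** (1922), 312–324.

[PS14] G. Pólya and I. Schur, *Über zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen*, J. reine angew. Math. **144** (1914), 89–113.

[Sch51] I. J. Schoenberg, *On Pólya frequency functions I*, J. Analyse Math. **1** (1951), 331–374.

[Sch17] K. Schmüdgen, *The Moment Problem*, Springer, 2017.

[Wei26] D. Wei, *Generators of stability-preserving semigroups, spectral gaps, and classical ground-state computation*, arXiv:2609.26802.
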